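\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dgMod}{\operatorname{dgMod}}
\newcommand{\dgHot}{\operatorname{dgHot}}
\newcommand{\dgDer}{\operatorname{dgDer}}
\newcommand{\dgPer}{\operatorname{dgPer}}
\newcommand{\dgPrae}{\operatorname{dgPrae}}
\newcommand{\dgFilt}{\operatorname{dgFilt}}
\newcommand{\dgFlag}{\operatorname{dgFlag}}
\newcommand{\heart}{\heartsuit}

\begin{document}

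\title[Perfect DG Modules, One Cell at a Time]{Perfect DG Modules over
Positively Graded DG Algebras, One Cell at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schn\"urer's description of the perfect derived
category of a positively graded dg algebra whose degree zero part is a
semisimple dg subalgebra. The lowest cohomology of a perfect dg module
survives reduction modulo the ideal of positive degree elements. Given this,
one induction on a length produces ordered filtrations and settles the
question of direct summands at the same time. The bounded t-structure and its
heart are then read off from the same reduction functor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a commutative ring $k$ and a differential graded (= dg) $k$-algebra
$\cA=(A=\bigoplus_{i\in\DZ}A^i,d)$. All dg modules are right modules over
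$\cA$. They form an abelian category $\dgMod$, with homotopy category $\dgHot$,
derived category $\dgDer$ and shift functor $\{1\}$. The perfect derived
category $\dgPer$ is the thick subcategory of $\dgDer$ generated by $\cA$. We
assume throughout:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $A^i=0$ for all $i<0$;
\item\label{P2} the ring $A^0$ is semisimple;
\item\label{P3} $d(A^0)=0$.
\end{enumerate}
Our purpose is to give a simpler proof of the two structure theorems for
$\dgPer$ due to Schn\"urer \cite[Theorems 1 and 2]{Sch11}. We first state
them, and then compare our argument with the earlier ones.

\subsection*{Description of the perfect derived category}

Let $(L_x)_{x\in W}$ represent the isomorphism classes of simple right
$A^0$-modules. For an $A^0$-module $L$, placed in degree zero, put
$\hL=L\otimes_{A^0}\cA$. A \textbf{cell of degree $n$} is a dg module
isomorphic in $\dgMod$ to some $\{-n\}\hL_x$; it is generated by its component
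of degree $n$. Write $\dgPrae$ for the smallest strict full triangulated
subcategory of $\dgDer$ containing the $\hL_x$. Write $\dgFilt$ for the full
subcategory of $\dgDer$ given by the dg modules $F$ that have a filtration by
dg submodules
\begin{equation}
\label{eq:filt}
\begin{gathered}
0=F_0\subset F_1\subset\dots\subset F_r=F \qquad (r\geq 0),\\
F_i/F_{i-1}\cong\{-n_i\}\hL_{x_i}\ \text{ in }\dgMod,\qquad
n_1\leq n_2\leq\dots\leq n_r.
\end{gathered}
\end{equation}
We call these subquotients the cells of $F$.

\begin{theorem}[cf.\ Theorem \ref{t:tfae}]
\label{t:main1}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The categories $\dgPrae$ and $\dgPer$ are equal. In particular, direct
summands of objects of $\dgPrae$ belong to $\dgPrae$.
\item The category $\dgFilt$ is contained in $\dgPer$, and the inclusion
functor is an equivalence.
\end{enumerate}
\end{theorem}

\subsection*{t-structure}

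For a dg module $M$ consider the graded $A^0$-module
\[
h(M)=\bigoplus_{i\in\DZ}h^i(M),\qquad h^i(M)=H^i(M\Lotimes_{\cA}A^0).
\]
Let $\dgPer^{\leq n}$ (respectively $\dgPer^{\geq n}$) be the full subcategory
of those $M\in\dgPer$ with $h^i(M)=0$ for all $i>n$ (respectively all $i<n$).
Let $\dgFlag$ be the full subcategory of $\dgMod$ given by the modules that
have a filtration \eqref{eq:filt} with all $n_i=0$.

\begin{theorem}[cf.\ Theorem \ref{t:tstr} and Propositions \ref{p:equiv},
\ref{p:exact}]
\label{t:main2}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The pair $(\dgPer^{\leq0},\dgPer^{\geq0})$ is a bounded, non-degenerate
t-structure on $\dgPer$.
\item The category $\dgFlag$ is a full abelian subcategory of $\dgMod$, and
the canonical functor $\dgMod\ra\dgDer$ restricts to an equivalence from
$\dgFlag$ to the heart $\heart$ of this t-structure.
\item All objects of $\heart$ are of finite length, and the $\hL_x$, $x\in W$,
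represent the isomorphism classes of its simple objects.
\end{enumerate}
\end{theorem}

\subsection*{Method and earlier work}

We prove Theorem \ref{t:main1} by induction on the length of $h(M)$. A simple
submodule of the lowest cohomology of $M$ gives a morphism from a cell to $M$.
By Lemma \ref{l:key}, passing to its cone lowers the length by exactly one.
Since the length is finite for every perfect module, direct summands need no
separate treatment. Since we always work in the lowest degree, the cells
arrive in the right order.

The proof in \cite{Sch11} has three stages. A case analysis and the octahedral
axiom show that $\dgFilt$ is closed under cones up to isomorphism. This gives a
bounded t-structure on $\dgPrae$. Then the theorem of Le and Chen \cite{LC07},
that a triangulated category with a bounded t-structure is idempotent complete,
takes care of direct summands. Rickard and Rouquier \cite{RR17} carry out the
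first two stages for simple-minded generators of an abstract triangulated
category, by exchanging and cancelling adjacent factors; see also
\cite{AN09,SchNote}. Their argument applies to $\dgPrae$ and leaves the third
stage to be done. Dugas \cite[Lemmas 2.6, 2.7]{Dug12} treats direct summands by
removing one factor at a time, for extensions of orthogonal bricks without
shifts. Other approaches use infinite constructions: a weight structure built
from Milnor colimits \cite{KN13}, a t-structure on an Ind-completion
\cite{BuL21}, or, when $A^0$ is a field, minimal semifree resolutions
\cite{KM95,MW08}.

The closest argument is that of Fushimi \cite[Section 3.2]{Fus24}. It proves a
criterion for perfectness, analogous to condition \ref{c:fin} of Theorem
\ref{t:tfae}, for dg algebras over a field with $H^{<0}=0$ and $H^0$ semisimple
of finite dimension. The scheme of our induction, namely removing the bottom of
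a module to decrease a dimension, is already there. It takes the form of two
nested inductions and rests on the weight structure of \cite{KN13}. The
truncation in our Lemma \ref{l:key} is not new either: it is familiar for
cochain algebras over a field (see \cite[Section 3]{Jor04}), and it is a chain
level form of weight truncation.

What we add is that this elementary lemma can replace the weight structure, and
that a single induction then gives both parts of Theorem \ref{t:main1}, with no
finiteness assumption over $k$. Moreover, the long exact sequence for $h$
replaces the analysis of filtered kernels and cokernels by which the heart is
described in \cite{Sch11}. Apart from the basic formalism of dg modules and
t-structures, nothing is quoted. Several of the works above allow weaker
hypotheses than \ref{P1}--\ref{P3}. We keep exactly those of \cite{Sch11}, and
we do not revisit the applications given there to indecomposables and Koszul
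rings.

\subsection*{Overview}

Chapter \ref{sec:dg} lists the standard facts that we use. Theorem
\ref{t:main1} is proved in Chapter \ref{sec:filt}, and Theorem \ref{t:main2} in
Chapters \ref{sec:tstr} and \ref{sec:heart}.

\section{Differential Graded Modules}
\label{sec:dg}

Put $A^+=\bigoplus_{i>0}A^i$ and $\ol M=M/MA^+=M\otimes_{\cA}A^0$. By
\ref{P3}, the differential of any dg module is $A^0$-linear. The functor
$M\mapsto\ol M$ takes dg modules to complexes of $A^0$-modules and commutes with
shifts and mapping cones.

A dg module $M$ is \textbf{homotopically projective} if the map
$\Hom_{\dgHot}(M,N)\ra\Hom_{\dgDer}(M,N)$ is bijective for all $N$. Every
morphism out of such an $M$ in $\dgDer$ is thus represented by a morphism of dg
modules. For the following facts see \cite{Kel94} or \cite[Section 10]{BL94}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Short exact sequences in $\dgMod$ give distinguished triangles
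in $\dgDer$. The mapping cone of a morphism $X\ra Y$ of dg modules contains $Y$
as a dg submodule, with quotient $\{1\}X$.
\item\label{D2} The module $\cA$ is homotopically projective. This property
passes to shifts, direct summands, mapping cones, and extensions that split as
graded $A$-modules. Every object of $\dgDer$ is isomorphic to a homotopically
projective one.
\item\label{D3} The functors $h^i$ turn distinguished triangles into long exact
sequences. For homotopically projective $M$ there is a natural identification
$h(M)=H(\ol M)$.
\end{enumerate}

Each $L_x$ is a direct summand of $A^0$, so each $\hL_x$ is a direct summand of
$\cA$. Hence cells are perfect, homotopically projective, and projective as
graded $A$-modules. It follows that a filtration \eqref{eq:filt} splits as a
filtration of graded $A$-modules. By \ref{D2}, all objects of $\dgFilt$ are
homotopically projective.

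\section{Filtered DG Modules}
\label{sec:filt}

In this chapter we prove Theorem \ref{t:main1}.

\begin{lemma}
\label{l:key}
Let $M$ be homotopically projective with $H^i(M)=0$ for all $i<n$. Then the map
$H^n(M)\ra H^n(\ol M)$ is injective.
\end{lemma}

\begin{proof}
Use \ref{P2} to write $M^n=U\oplus d(M^{n-1})$ as $A^0$-modules. By \ref{P1},
\[
N=U\oplus M^{n+1}\oplus M^{n+2}\oplus\cdots
\]
is a dg submodule of $M$. The cycles in $U$ form a complement to $d(M^{n-1})$
in the cycles of $M^n$, and $d(U)=d(M^n)$. So the inclusion $N\subset M$ is a
quasi-isomorphism. Its inverse in $\dgDer$ is represented by a morphism
$M\ra N$ of dg modules, which gives a commutative square
\[
\begin{CD}
H^n(M) @>>> H^n(\ol M)\\
@V{\cong}VV @VVV\\
H^n(N) @>>> H^n(\ol N).
\end{CD}
\]
Now $N$ vanishes in degrees $<n$, and $NA^+$ vanishes in degrees $\leq n$. The
lower map is therefore an inclusion between submodules of $U$. Hence the upper
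map is injective.
\end{proof}

Let $\lambda(M)\in\{0,1,2,\dots,\infty\}$ denote the length of the $A^0$-module
$h(M)$.

\begin{theorem}
\label{t:tfae}
The following conditions on a dg module $M$ are equivalent.
\begin{enumerate}
\item\label{c:filt} $M$ is isomorphic in $\dgDer$ to an object of $\dgFilt$;
\item\label{c:prae} $M$ belongs to $\dgPrae$;
\item\label{c:per} $M$ belongs to $\dgPer$;
\item\label{c:fin} $H^i(M)=0$ for $i\ll0$, and $\lambda(M)<\infty$.
\end{enumerate}
In particular, Theorem \ref{t:main1} holds.
\end{theorem}

\begin{proof}
We have \ref{c:filt} $\Rightarrow$ \ref{c:prae} by \ref{D1}, and \ref{c:prae}
$\Rightarrow$ \ref{c:per} because cells are perfect. The modules satisfying
\ref{c:fin} form a thick subcategory of $\dgDer$, by the long exact sequences
for $H$ and $h$. This subcategory contains $\cA$, since $h(\cA)=A^0$. So
\ref{c:per} $\Rightarrow$ \ref{c:fin}. By \ref{D2}, the implication \ref{c:fin}
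$\Rightarrow$ \ref{c:filt} follows from the next claim.

\smallskip
\textbf{Claim:} Let $M$ be homotopically projective, with $\lambda(M)<\infty$
and $H^i(M)=0$ for all $i<n$. Then $M$ is isomorphic in $\dgDer$ to an object
of $\dgFilt$ whose cells all have degree $\geq n$.
\smallskip

We use induction on $\lambda(M)$. If $M$ is acyclic, it is isomorphic to $0$.
Otherwise we may increase $n$ and assume $H^n(M)\neq0$. By \ref{P2} there is a
simple $A^0$-submodule $L$ of the cycles of $M^n$ that maps injectively to
$H^n(M)$. Multiplication defines a morphism of dg modules
\[
f\colon P=\{-n\}\hL\ra M,\qquad l\otimes a\mapsto la.
\]
Its mapping cone $C$ is homotopically projective.

The cell $P$ has no cohomology in degrees $<n$, and $H^n(P)=L$ injects into
$H^n(M)$. The long exact sequence gives $H^i(C)=0$ for all $i<n$.

The complex $\ol P$ is $L$, placed in degree $n$. The map $H(\ol f)$ is the
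composition $L\ra H^n(M)\ra H^n(\ol M)$, which is injective by Lemma
\ref{l:key}. As $\ol C$ is the cone of $\ol f$, we obtain an exact sequence of
$A^0$-modules
\[
0\ra L\ra h(M)\ra h(C)\ra0.
\]
Thus $\lambda(C)=\lambda(M)-1$. (In particular, only the acyclic case occurs
when $\lambda(M)=0$.)

By induction, $C$ is isomorphic to an object $G$ of $\dgFilt$ with cells of
degree $\geq n$. This gives a distinguished triangle
\[
\{-1\}G\ra P\ra M\ra G.
\]
Since $G$ is homotopically projective, the first arrow is represented by a
morphism of dg modules, and $M$ is isomorphic to the mapping cone $F$ of that
morphism. By \ref{D1}, $F$ contains $P$ with quotient $G$. Taking $F_1=P$,
followed by the preimages of the steps of the filtration of $G$, we get a
filtration \eqref{eq:filt} of $F$ with $n_1=n$.
\end{proof}

\begin{example}
Let $k$ be a field and let $X$ have degree one. For $\cA=(k[X],0)$ and
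$M\cong k$, the first step of the induction gives $C\cong\cA$, and the second
gives zero. Both cells have degree zero, so the lowest degree need not rise
from one step to the next. For $\cA=(k[X]/(X^2),0)$ and $M\cong k$, the same
step gives $C\cong k$ again. Here $\lambda(k)=\infty$, and $k$ is not perfect.
\hfill$\Diamond$
\end{example}

\section{t-Structure}
\label{sec:tstr}

We first note that $h$ lists the cells of an object of $\dgFilt$.

\begin{lemma}
\label{l:cells}
If $F$ has a filtration \eqref{eq:filt}, then $\ol F$ has zero differential,
and
\[
h(F)=\ol F\cong\bigoplus_{i=1}^r\{-n_i\}L_{x_i}.
\]
\end{lemma}

\begin{proof}
Split the filtration, so that $F$ is the direct sum of its cells as a graded
$A$-module. This identifies the graded module $\ol F$ with the displayed sum.
An element $v$ of degree $n_i$ in the $i$-th summand is a cycle modulo
$F_{i-1}$. So $dv$ is an element of $F_{i-1}$ of degree $n_i+1$. Since
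$F_{i-1}$ is generated in degrees $\leq n_i$, we have $dv\in FA^+$. Thus the
differential of $\ol F$ is zero, and \ref{D3} gives $h(F)=\ol F$.
\end{proof}

\begin{theorem}
\label{t:tstr}
The pair $(\dgPer^{\leq0},\dgPer^{\geq0})$ is a bounded, non-degenerate
t-structure on $\dgPer$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:main1} we may replace any perfect module by an object of
$\dgFilt$. By Lemma \ref{l:cells}, such an object lies in $\dgPer^{\leq n}$ (in
$\dgPer^{\geq n}$) precisely when all its cells have degree $\leq n$ (degree
$\geq n$). We verify the axioms of \cite[1.3.1]{BBD82}.
\begin{enumerate}
\item By definition, $\dgPer^{\leq1}=\{-1\}\dgPer^{\leq0}$ contains
$\dgPer^{\leq0}$, and $\dgPer^{\geq1}=\{-1\}\dgPer^{\geq0}$ is contained in
$\dgPer^{\geq0}$.
\item Let $X,Y\in\dgFilt$ have cells of degree $\leq0$ and $\geq1$
respectively. Then $X$ is generated in degrees $\leq0$, where $Y$ vanishes. So
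every morphism of dg modules $X\ra Y$ is zero. As $X$ is homotopically
projective, $\Hom_{\dgDer}(X,Y)=0$.
\item Given \eqref{eq:filt}, let $s$ be the number of indices $i$ with
$n_i\leq0$. Then $F_s\ra F\ra F/F_s$ extends to a distinguished triangle, with
$F_s\in\dgPer^{\leq0}$ and $F/F_s\in\dgPer^{\geq1}$.
\end{enumerate}
The t-structure is bounded because an object of $\dgFilt$ has finitely many
cells. It is non-degenerate because an object of $\dgFilt$ lying in all
$\dgPer^{\leq n}$, or in all $\dgPer^{\geq n}$, has no cells.
\end{proof}

\section{Heart}
\label{sec:heart}

By \cite[1.3.6]{BBD82}, the heart $\heart=\dgPer^{\leq0}\cap\dgPer^{\geq0}$ is
an abelian category, and a sequence $0\ra X\ra Y\ra Z\ra0$ in $\heart$ is exact
if and only if $X\ra Y\ra Z$ extends to a distinguished triangle.

An object $X$ of $\dgFlag$ is, as a graded $A$-module, a direct sum of cells of
degree zero. Together with Lemma \ref{l:cells}, this gives natural
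identifications
\begin{equation}
\label{eq:flag}
h(X)=h^0(X)=X^0,\qquad X=X^0\otimes_{A^0}A\quad\text{as graded $A$-modules.}
\end{equation}

\begin{proposition}
\label{p:equiv}
The canonical functor $\dgFlag\ra\heart$ is an equivalence. In particular,
$\dgFlag$ is an abelian category.
\end{proposition}

\begin{proof}
The functor takes values in $\heart$ and is essentially surjective, by Theorem
\ref{t:main1} and Lemma \ref{l:cells}. For $X,Y\in\dgFlag$, a homotopy from $X$
to $Y$ sends $X^0$ to $Y^{-1}=0$, and so it is zero. Therefore
\[
\Hom_{\dgMod}(X,Y)=\Hom_{\dgHot}(X,Y)=\Hom_{\dgDer}(X,Y).\qedhere
\]
\end{proof}

\begin{proposition}
\label{p:exact}
The inclusion $\dgFlag\subset\dgMod$ is exact, so that $\dgFlag$ is a full
abelian subcategory of $\dgMod$. All objects of $\dgFlag\simeq\heart$ have
finite length, and the $\hL_x$ represent the isomorphism classes of simple
objects.
\end{proposition}

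\begin{proof}
Let $0\ra X\ra Y\ra Z\ra0$ be exact in the abelian category $\dgFlag$. It
extends to a distinguished triangle. By \eqref{eq:flag}, the long exact
sequence for $h$ reduces to
\begin{equation}
\label{eq:deg0}
0\ra X^0\ra Y^0\ra Z^0\ra0.
\end{equation}
The functor $(?\otimes_{A^0}A)$ is exact by \ref{P2}. Applied to
\eqref{eq:deg0} it returns the original sequence, which is therefore exact in
$\dgMod$.

If $Y=\hL_x$, then $Y^0=L_x$ is simple. So \eqref{eq:deg0} forces $X^0=0$ or
$Z^0=0$, that is, $X=0$ or $Z=0$. Hence $\hL_x$ is simple, and its degree zero
component determines $x$. Finally, let $F\in\dgFlag$. The sequences
$0\ra F_{i-1}\ra F_i\ra\hL_{x_i}\ra0$ extend to distinguished triangles by
\ref{D1}, so they are exact in $\dgFlag$. Thus the filtration of $F$ is a
composition series. It follows that $F$ has finite length, and that $F$ is
simple only if it is isomorphic to some $\hL_x$.
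\end{proof}

This completes the proof of Theorem \ref{t:main2}.

\end{document}
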